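\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Phase-equivalent potentials generated by a complex shift of the coordinate: the general solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The phase-equivalent partner of the well $-2n(2n+1)\cosh^{-2}r$ is known to be the same well evaluated at $r+i\pi/2$. We find all analytic radial potentials, bounded at large distances in the strip crossed by the shift, for which a supersymmetric elimination of bound states amounts to a shift of the coordinate. The shift must be purely imaginary, say $ia$, and the eliminated wave numbers must be odd multiples of $\pi/2a$. The solutions are in explicit one-to-one correspondence with the potentials of period $ia$ which have bound states at such wave numbers. An equivalent test is given in terms of the residues of the $S$ matrix. The solutions are so numerous that every regular short-range potential with a bound state is a limit of them. Each solution obeys a matrix identity, and the known identity for Associated Legendre functions is extended to Jacobi polynomials.
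\end{abstract}

\section{Introduction}

Supersymmetric Quantum Mechanics (SUSYQM) allows bound states to be removed from a radial potential without altering its phase shifts (Baye 1987, Baye and Sparenberg 1994; for a review see Baye {\it et al} 2014). The new potential is singular at the origin and as a rule bears little resemblance to the old one. Sukumar (2006) found an exception. Elimination of the $n$ bound states of $-2n(2n+1)\cosh^{-2}r$ gives $2n(2n+1)\sinh^{-2}r$, which is the original function at $r+i\pi/2$. He deduced an identity for Associated Legendre functions, connected the effect with the absence of reflection at these strengths, and left the general relation between phase equivalence and complex coordinates for further study.

Supersymmetric transformations which merely displace a potential have also been studied on the whole line, beginning with periodic potentials (Dunne and Feinberg 1998). Fern\'andez {\it et al} (2002a,b) showed that for even potentials a first-order displacement, real or complex, singles out the Weierstrass function and its degenerate forms. Samsonov {\it et al} (2003) reduced second-order displacements to a nonlinear differential-difference equation and showed that two-soliton and two-gap Lam\'e potentials satisfy it. The elimination of $n$ bound states is a transformation of order $2n$, and we know of no classification of the potentials which it displaces.

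In this paper we give that classification, for every $n$, every complex shift and every choice of the states to be eliminated. It is derived in section 2. In section 3 we express it in terms of scattering data and show that the solutions are dense. Section 4 gives the resulting identities and settles the P\"oschl--Teller and symmetric reflectionless families. Two examples are worked out in section 5, and section 6 is a discussion. The properties of the transformations which we need are proved in the Appendix. We set $\hbar=2\mu=1$.

\section{Phase-equivalent Potentials and Complex Coordinates}

We call a real, locally integrable potential $V(r)$, $r>0$, {\it admissible} if it is integrable at infinity and $r[V-g(g-1)/r^2]$ is integrable at the origin for some $g>\frac12$. Regular potentials have $g=1$. For $\gamma>0$ the Jost solution is defined by
\begin{equation}
f''=(V+\gamma^2)f\ ,\qquad f(\gamma,r)\sim e^{-\gamma r}\quad (r\to\infty)\ .
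\end{equation}
It is a bound state, of wave number $\gamma$, if it is $O(r^g)$ at the origin. Its derivative is then $O(r^{g-1})$.

Choose $n\ge1$ bound states, not necessarily all of them, with wave numbers $\gamma_1<\dots<\gamma_n$ and normalised eigenfunctions $\Psi_j=C_jf(\gamma_j,r)$, $C_j>0$. Their elimination gives the phase-equivalent potential (Baye 1987, Baye and Sparenberg 1994)
\begin{equation}
V_s=V-2\frac{d^2}{dr^2}\ln\det F\ ,\qquad F_{jk}(r)=\int_0^r\Psi_j\Psi_k\,dy\ .\label{Vs}
\end{equation}
We ask when
\begin{equation}
V_s(r)=V(r+c)\ ,\qquad c=b+ia\ .\label{shift}
\end{equation}
Since $V$ is real we may take $a\ge0$. To give the right side a meaning we require $V$ to be real analytic for $r>0$. If $a>0$ we also require it to have a continuation which is bounded and continuous in some half-strip ${\rm Re}\,r\ge R$, $0\le{\rm Im}\,r\le a$, and holomorphic inside. These requirements are part of what is meant by eq.~(\ref{shift}). It is enough that the equation should hold for large $r$, because $V_s$ is real analytic and then supplies the continuation for all $r>0$.

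\bigskip

The answer involves a third potential,
\begin{equation}
U=V-2\frac{d^2}{dr^2}\ln\det(I+F)\ .\label{U}
\end{equation}
We shall see that $U$ has the same bound-state energies as $V$, with the constants $C_j^2$ halved. The main result of this paper is the following.

\begin{quote}
{\it Let $V$ be admissible and real analytic. Then eq.~(\ref{shift}) holds if and only if}

(i) {\it $c=ia$ with $a>0$;}

(ii) {\it $\gamma_j=m_j\kappa$ with odd integers $m_j$, where $\kappa=\pi/2a$;}

(iii) {\it for large $r$, $U$ is a convergent series $\sum_{m\ge1}u_me^{-4m\kappa r}$.}

{\it Conversely, let $U$ be any admissible real analytic potential obeying} (iii). {\it Choose $n$ of its normalised bound states $\xi_j$ obeying} (ii) {\it and put $H_{jk}=\int_r^\infty\xi_j\xi_k\,dy$. Then}
\begin{equation}
V=U-2\frac{d^2}{dr^2}\ln\det(I+H)\ ,\quad
V_s=U-2\frac{d^2}{dr^2}\ln\det(I-H)\label{param}
\end{equation}
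{\it satisfy eqs.~(\ref{Vs}) and (\ref{shift}), and every solution is obtained exactly once in this way.}
\end{quote}

For the proof we embed eqs.~(\ref{Vs}) and (\ref{U}) in the family of Abraham--Moses, or double commutation, transformations (Abraham and Moses 1980, Gesztesy and Teschl 1996, Odake and Sasaki 2013). Let $f$ be the column of Jost solutions at distinct positive wave numbers $\gamma_j$, which for the moment need not belong to bound states. Let $\Gamma={\rm diag}(\gamma_j)$ and $\Lambda={\rm diag}(\lambda_j)$, and define
\begin{equation}
T_\Lambda V=V-2\frac{d^2}{dr^2}\ln\det(I+G\Lambda)\ ,\qquad G(r)=\int_r^\infty ff^T\,dy\ .\label{T}
\end{equation}
For large $r$ this makes sense for complex $\lambda_j$ and complex integrable $V$. We write $\tau_cV(r)=V(r+c)$. The following properties are established in the Appendix.

\medskip\noindent
(A) The quantities $f$ and $G$ belonging to $T_\Lambda V$ are
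\begin{equation}
\tilde f=(I+G\Lambda)^{-1}f\ ,\qquad \tilde G=(I+G\Lambda)^{-1}G\ ,\label{ftilde}
\end{equation}
and $T_{\Lambda'}T_\Lambda=T_{\Lambda+\Lambda'}$.

\medskip\noindent
(B) If $\gamma_j$ is the smallest wave number with $\lambda_j\ne0$, then $\int_r^\infty(T_\Lambda V-V)\,dy\sim-2\lambda_je^{-2\gamma_jr}$. Hence $T_\Lambda V=T_{\Lambda'}V$ only if $\Lambda=\Lambda'$.

\medskip\noindent
(C) Suppose that for some $\kappa>0$ and all large $r$
\begin{equation}
V(r)=\sum_{m\ge1}v_me^{-2m\kappa r}\ .\label{series}
\end{equation}
Then $T_\Lambda V$ is holomorphic in a right half-plane and tends to zero uniformly as ${\rm Re}\,r\to\infty$. For every complex $c$,
\begin{equation}
\tau_cT_\Lambda V=T_{\Lambda e^{-2c\Gamma}}\,\tau_cV\ .\label{cov}
\end{equation}
For real $c$ eq.~(\ref{cov}) holds without the assumption (\ref{series}).

\medskip\noindent
(D) Let the $\gamma_j$ belong to bound states of an admissible $V$, let $C={\rm diag}(C_j)$ and let $t>-1$. Then $T_{tC^2}V$ is admissible, and is real analytic if $V$ is. It has exactly the same bound-state energies as $V$. The chosen $C_j^2$ are multiplied by $1+t$ and the other normalisation constants are unchanged.

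\medskip

Orthonormality gives $F=I-CGC$, so that
\begin{equation}
V_s=T_{-C^2}V\ ,\qquad U=T_{-C^2/2}V\ .
\end{equation}
By (A) this means $V=T_{C^2/2}U$ and $V_s=T_{-C^2/2}U$, which is eq.~(\ref{param}) because the constants of $U$ are $C_j^2/2$. By (D), halving and doubling are mutually inverse operations on admissible real analytic potentials with $n$ chosen states. Only the equivalence of eq.~(\ref{shift}) with (i)--(iii) remains to be shown.

\bigskip

Assume eq.~(\ref{shift}), that is $\tau_cV=T_{-C^2}V$. If $a>0$, the potential is real far out on both edges of the half-strip. Repeated Schwarz reflection extends it to a bounded holomorphic function of period $2ia$ in a right half-plane. It is therefore a holomorphic function of $w=e^{-2\kappa r}$ near $w=0$, with $\kappa=\pi/2a$. It vanishes at $w=0$ because it is integrable. Thus eq.~(\ref{series}) holds and (C) may be used.

We first exclude $b\ne0$. In that case we may put
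\begin{equation}
\lambda_j=\frac{C_j^2}{e^{-2c\gamma_j}-1}\ ,\qquad \Lambda e^{-2c\Gamma}=\Lambda+C^2\ ,\label{lam}
\end{equation}
and then
\begin{equation}
\tau_cT_\Lambda V=T_{\Lambda+C^2}T_{-C^2}V=T_\Lambda V\ .
\end{equation}
So $T_\Lambda V$ has the period $c$, whose real part is not zero. It is integrable at infinity, and if $a>0$ it tends to zero uniformly as ${\rm Re}\,r\to\infty$. Hence it vanishes for large $r$, and its Jost solutions there are $e^{-\gamma_jr}$. Eq.~(\ref{ftilde}) gives
\begin{equation}
f(\gamma_j,r)=e^{-\gamma_jr}+\sum_kG_{jk}(r)\lambda_ke^{-\gamma_kr}\ .
\end{equation}
Both sides are real analytic functions of $r$, so this holds for all $r>0$. As $r\to0$ the left side vanishes and $G\to C^{-2}$. Therefore $\lambda_j=-C_j^2$, which by eq.~(\ref{lam}) would require $e^{-2c\gamma_j}=0$. This is impossible, and so $b=0$. Since $c=0$ is excluded by (B), condition (i) follows.

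Next we apply the shift twice and use the period $2ia$:
\begin{equation}
V=\tau_{ia}\tau_{ia}V=\tau_{ia}T_{-C^2}V=T_{-C^2(I+e^{-2ia\Gamma})}V\ .
\end{equation}
By (B), $e^{-2ia\gamma_j}=-1$ for every $j$, which is condition (ii). The shift thus reverses the sign of each $\lambda_j$ in eq.~(\ref{cov}), and
\begin{equation}
\tau_{ia}U=\tau_{ia}T_{-C^2/2}V=T_{C^2/2}T_{-C^2}V=U\ .
\end{equation}
By (C), $U$ is holomorphic in a half-plane and tends to zero there. Having the period $ia$, it is a power series in $e^{-4\kappa r}$, which is condition (iii).

Conversely, assume (i)--(iii). Applied to $U$, property (C) shows that $V=T_{C^2/2}U$ is holomorphic and bounded in a half-plane, and that
\begin{equation}
\tau_{ia}V=T_{-C^2/2}\,\tau_{ia}U=T_{-C^2/2}U=V_s\ .
\end{equation}
This completes the proof. The nonlinear condition (\ref{shift}) has been reduced to the choice of a function $U$ of period $ia$, subject only to $n$ conditions on its energy levels.

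\section{Scattering Data and the Approximation of Arbitrary Potentials}

In this section the potentials are integrable at the origin. The Jost function is ${\cal F}(\gamma)=f(\gamma,0)$, and the $S$ matrix is $S={\cal F}(-\gamma)/{\cal F}(\gamma)$ with $k=i\gamma$. For potentials of very short range the normalisation constant of a bound state is given by the Heisenberg relation $C^2=i\,{\rm Res}\,S(k)$ (see Baye {\it et al} 2014). Exponential tails produce additional, redundant poles of $S$ (Ma 1946, Moroz and Miroshnichenko 2019). We show that eq.~(\ref{shift}) corresponds to a failure of the Heisenberg relation by a factor of exactly two.

\begin{quote}
{\it Let $V$ be real analytic and of the form (\ref{series}), and let the chosen states obey} (ii). {\it Then $V_s(r)=V(r+i\pi/2\kappa)$ if and only if, for every odd $m>0$,}
\begin{equation}
i\mathop{\rm Res}_{k=im\kappa}S(k)=
\begin{cases}
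C^2/2 & \text{if $m\kappa$ belongs to an eliminated state,}\\
C^2 & \text{if $m\kappa$ belongs to a retained state,}\\
0 & \text{otherwise,}
\end{cases}\label{res}
\end{equation}
{\it where $C$ is the normalisation constant of the state concerned.}
\end{quote}

For any potential of the form (\ref{series}) the method of Frobenius gives
\begin{equation}
f(\gamma,r)=e^{-\gamma r}\sum_{m\ge0}d_me^{-2m\kappa r}\ ,\quad
4m\kappa(\gamma+m\kappa)d_m=\sum_{l=1}^mv_ld_{m-l}\ ,\label{frob}
\end{equation}
with $d_0=1$. This continues $f$ to all $\gamma$, with at most simple poles at $\gamma=-m\kappa$. The residue at such a pole is a decaying solution, and so is a multiple $\sigma_mf(m\kappa,r)$ of the Jost solution. If all the odd $v_l$ vanish, so do all the odd $d_m$ and $\sigma_m$. Otherwise the first odd $m$ with $v_m\neq0$ has $\sigma_m=v_m/4m\kappa\ne0$. Hence the potential is a series in $e^{-4\kappa r}$ exactly when $\sigma_m=0$ for all odd $m$.

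The solution
\begin{equation}
\chi(\gamma,r)=f(-\gamma,r)-\frac{\sigma_m f(\gamma,r)}{m\kappa-\gamma}
\end{equation}
is regular at $\gamma=m\kappa$ and satisfies $f\chi'-f'\chi=2\gamma$. In terms of it
\begin{equation}
S=\frac{\chi(\gamma,0)}{{\cal F}(\gamma)}+\frac{\sigma_m}{m\kappa-\gamma}\ .
\end{equation}
The first term is regular at $\gamma=m\kappa$ unless there is a bound state there. In that case $f'(\gamma,0)\chi(\gamma,0)=-2\gamma$, while integration of $(f\partial_\gamma f'-f'\partial_\gamma f)'=2\gamma f^2$ gives $f'(\gamma,0)\,\partial_\gamma{\cal F}=2\gamma/C^2$. The residue of the first term in the variable $\gamma$ is then $-C^2$. Passing to $k=i\gamma$ we obtain
\begin{equation}
i\mathop{\rm Res}_{k=im\kappa}S(k)=C^2+\sigma_m\ ,\label{sigma}
\end{equation}
with $C=0$ if there is no bound state.

We apply this to $U$. It is of the form (\ref{series}), because the sums $\gamma_j+\gamma_k$ which occur in $G$ are even multiples of $\kappa$. It has the same $S$ matrix as $V$, because a change of normalisation constants preserves the phase shifts (Abraham and Moses 1980). Its constants are given by (D). Hence eq.~(\ref{res}) says that the odd $\sigma_m$ of $U$ vanish, and this is condition (iii).

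\bigskip

We now ask how many solutions there are. Let $X$ be the space of real potentials with
\begin{equation}
\|V\|=\int_0^\infty(1+r)|V|\,dr<\infty\ .
\end{equation}
Let $X_a$ consist of those members of $X$ which have bound states and for which the elimination of all of them gives $V(r+ia)$.

\begin{quote}
{\it The closure of $X_a$ consists exactly of the potentials in $X$ which have at least one bound state and whose wave numbers are all odd multiples of $\pi/2a$. Each of these is a limit of members of $X_a$ which have the same energy levels and are meromorphic in the whole $r$-plane. The union of the $X_a$ over $a>0$ is dense among the potentials in $X$ which have a bound state.}
\end{quote}

We use the following standard consequences of the Volterra equation for $f$ and of Sturm's theory (Deift and Trubowitz 1979, Chadan and Sabatier 1989). For $V\in X$ and $\gamma\ge0$ the functions $e^{\gamma r}f$ and $e^{\gamma r}f'$ are bounded. In the uniform norm they depend continuously on $V$ and, for $\gamma>0$, on $(V,\gamma)$. The Jost function is continuously differentiable in $V$, with
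\begin{equation}
\delta{\cal F}(\gamma)=\int_0^\infty\varphi(\gamma,r)f(\gamma,r)\,\delta V(r)\,dr\ ,\label{grad}
\end{equation}
where $\varphi$ is the solution with $\varphi(0)=0$, $\varphi'(0)=1$. The wave numbers are the positive zeros of ${\cal F}$. They are simple and do not exceed $\|V\|$. Their number is finite and equals the number of zeros of $f(0,r)$ in $r>0$.

Suppose first that a sequence in $X_a$ tends to $V$. Its wave numbers are bounded and lie in the discrete set of odd multiples of $\kappa$. One of them occurs infinitely often, and so is a zero of the Jost function of $V$. That function changes sign at each of its positive zeros, so each is a limit of zeros belonging to the sequence. Thus $V$ has bound states and they all obey (ii).

For the converse let $V_0\in X$ have exactly $n\ge1$ bound states, with wave numbers $\gamma^0=(\gamma_1^0,\dots,\gamma_n^0)$. Let $U_0$ be obtained from it by halving all the $C_j^2$. By (D) and eq.~(\ref{diff}) of the Appendix, $U_0\in X$. Consider the $n+1$ equations
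\begin{equation}
{\cal F}_U(0)={\cal F}_{U_0}(0)\ ,\qquad {\cal F}_U(\gamma_j)=0\ ,\quad j=1,\dots,n\ .\label{constraints}
\end{equation}
If $(U,\gamma)$ is a solution close to $(U_0,\gamma^0)$, then $U$ has no further bound states. Indeed the zero-energy Jost solutions of $U$ and $U_0$ are uniformly close together with their derivatives, tend to $1$, have only simple zeros and agree at $r=0$. They therefore have equally many positive zeros.

At $(U_0,\gamma^0)$ the $n+1$ gradients (\ref{grad}) are linearly independent. The one at $\gamma=0$ does not tend to zero as $r\to\infty$, and the others behave as non-zero multiples of the distinct exponentials $e^{-2\gamma_j^0r}$. Any dense subspace ${\cal P}$ of $X$ therefore contains elements $p_0,\dots,p_n$ on which the gradients form a non-singular matrix. The implicit function theorem gives continuous functions $t_l(U,\gamma)$, vanishing at $(U_0,\gamma^0)$, such that
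\begin{equation}
\hat U=U+\sum_{l=0}^nt_l(U,\gamma)\,p_l\label{hatU}
\end{equation}
solves eq.~(\ref{constraints}).

Let $\hat V$ be obtained from $\hat U$ by doubling its constants. By eq.~(\ref{diff}), in terms of the eigenfunctions $\xi$ of $\hat U$,
\begin{equation}
\hat V-\hat U=4\,\xi'^T(I+H)^{-1}\xi+2\left[\xi^T(I+H)^{-1}\xi\right]^2\ .
\end{equation}
Here $\|(I+H)^{-1}\|\le1$. As $(U,\gamma)\to(U_0,\gamma^0)$ the functions $\xi$, $\xi'$ and $H$ converge pointwise, and $\xi$, $\xi'$ are bounded by a fixed decreasing exponential. By dominated convergence $\hat V\to V_0$ in $X$.

Now suppose that the $\gamma_j^0$ are odd multiples of $\kappa$, and let ${\cal P}$ be the real span of $e^{-4m\kappa r}$, $m\ge1$. This space is dense. A continuous functional on $X$ is integration against a function of size $O(1+r)$. If it annihilates ${\cal P}$, the substitution $x=e^{-4\kappa r}$ gives an integrable function on $(0,1)$ all of whose moments vanish, and such a function is zero. We take $\gamma=\gamma^0$ and let $U\to U_0$ within ${\cal P}$. Then $\hat U\in{\cal P}$ obeys (ii) and (iii), so that $\hat V\in X_a$ by section 2. Since $\hat U$ is entire, so is $H$, and $\hat V$ is meromorphic.

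Finally, for arbitrary $\gamma^0$ we take $U=U_0$ in eq.~(\ref{hatU}), and choose for the $\gamma_j$ nearby odd multiples of a sufficiently small $\kappa$. Then $\hat V$ is as close to $V_0$ as we please, and we have just shown that it lies in the closure of $X_{\pi/2\kappa}$. This proves all three statements.

\section{P\"oschl--Teller Potentials, Reflectionless Potentials and Identities}

Let $V$ be any solution of eq.~(\ref{shift}). By (ii), $e^{-ia\Gamma}=-iJ$, where $J$ is diagonal with $J_{jj}=(-1)^{(m_j-1)/2}$. Since $I-GC^2=C^{-1}FC$, eq.~(\ref{ftilde}) shows that the quantities $\tilde f$, $\tilde G$ belonging to $V_s$ obey
\begin{equation}
C\tilde f=F^{-1}\Psi\equiv\Phi\ ,\qquad C\tilde GC=F^{-1}-I\ .
\end{equation}
They are also the quantities belonging to $\tau_{ia}V$, which are given by eq.~(\ref{fshift}) of the Appendix. Comparison yields
\begin{equation}
\Psi(r+ia)=-iJ\,\Phi(r)\ ,\qquad F(r+ia)=J\,F(r)^{-1}J\ .\label{matrix}
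\end{equation}
Apart from signs, the shift inverts the matrix of incomplete overlap integrals. This is a counterpart of the reciprocal relation between displaced Bloch functions found by Fern\'andez {\it et al} (2002b). Since $(\ln\det F)'=\Psi^T\Phi$, eq.~(\ref{Vs}) also gives
\begin{equation}
i\sum_jJ_{jj}\Psi_j(r)\Psi_j(r+ia)=\frac{d}{dr}\ln\det F=\frac12\int_r^\infty\left[V(y+ia)-V(y)\right]dy\ .\label{sum}
\end{equation}
For the $\cosh^{-2}$ well this is eq.~(26) of Sukumar (2006).

\bigskip

We next consider the P\"oschl--Teller potentials
\begin{equation}
V=\frac{g(g-1)}{\sinh^2r}-\frac{h(h+1)}{\cosh^2r}\ ,\qquad h>g>\tfrac12\ .\label{PT}
\end{equation}
Phase-equivalent partners of potentials of this type have been considered by Baye {\it et al} (1996). With $x=\tanh^2r$ and $\alpha=g-\frac12$, the bound states are proportional to
\begin{equation}
x^{g/2}(1-x)^{\gamma/2}P_m^{(\alpha,\gamma)}(1-2x)\ ,\qquad \gamma=h-g-2m>0\ ,\quad m=0,1,\dots\label{PTstates}
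\end{equation}
We show that {\it eq.~(\ref{shift}) can be satisfied if and only if $h=g+2n-1$ for a positive integer $n$}. All $n$ bound states must then be eliminated, and $a$ is an odd multiple of $\pi/2$.

Suppose that eq.~(\ref{shift}) holds. The double poles of $V$ at $i\pi/2$ (mod $i\pi$) have the positive coefficient $h(h+1)$, which differs from the coefficient $g(g-1)$ at the origin. The period $2ia$ is therefore a multiple of $i\pi$. Since $V_s\ne V$, the number $a$ is an odd multiple of $\pi/2$, and
\begin{equation}
V(r+ia)-V(r)=(h+g)(h-g+1)\left(\sinh^{-2}r+\cosh^{-2}r\right)\ .\label{PTdiff}
\end{equation}
This decays as $e^{-2r}$, so (B) gives $\gamma_1=1$. By eq.~(\ref{PTstates}), $h-g$ is an odd integer $2n-1$.

Conversely let $h=g+2n-1$, so that $\gamma_j=2j-1$ for $j=1,\dots,n$. The normalised states (Gradshteyn and Ryzhik 1965, 7.391) are $\Psi_j=\sqrt2\,x^{g/2}(1-x)^{1/2}q_j(x)$, where
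\begin{align}
q_j(x)&=(-1)^{n-j}\sqrt{\nu_j}\,(1-x)^{j-1}P_{n-j}^{(\alpha,2j-1)}(1-2x)\ ,\notag\\
\nu_j&=\frac{(2j-1)\,(n-j)!\,(n-j+\alpha+1)_{2j-1}}{(n+j-1)!}\label{q}
\end{align}
and $(y)_m$ is the rising factorial. Since $dr=dx/[2\sqrt x(1-x)]$,
\begin{equation}
F_{jk}(x)=\int_0^xy^\alpha q_j(y)q_k(y)\,dy\ .\label{Fx}
\end{equation}
The $q_j$ form a basis of the polynomials of degree less than $n$. Changing to the basis of monomials shows that $\det F$ is a constant times $x^{n(n+\alpha)}$, and $F=I$ at $x=1$. Hence
\begin{equation}
\det F=(\tanh r)^{2n(n+\alpha)}\ ,\quad V_s-V=4n(n+\alpha)\left(\sinh^{-2}r+\cosh^{-2}r\right)\ ,
\end{equation}
which agrees with eq.~(\ref{PTdiff}). By (B) no other choice of eliminated states gives the same potential. For $g=1$ this proves that $-\lambda\cosh^{-2}r$ has the shift property only when $\lambda=2n(2n+1)$, as was stated in the discussion of Sukumar (2006). Each of his wells belongs to a continuous family of solutions labelled by $g$.

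The shift sends $x$ to $1/x$, so eqs.~(\ref{matrix}) and (\ref{sum}) become
\begin{equation}
\sum_{l=1}^n(-1)^{l+k}F_{jl}(x)F_{lk}(1/x)=\delta_{jk}\label{Jac1}
\end{equation}
and
\begin{equation}
\sum_{j=1}^n\nu_j\left[\frac{(1-x)^2}{x}\right]^{j-1}
P_{n-j}^{(\alpha,2j-1)}(1-2x)\,P_{n-j}^{(\alpha,2j-1)}\!\left(1-\frac2x\right)=n(n+\alpha)\ .\label{Jac2}
\end{equation}
Both sides of eq.~(\ref{Jac2}) are polynomials in $\alpha$, so it holds for all complex $\alpha$. The value $\alpha=\frac12$ gives the Legendre identity (27) of Sukumar (2006). At the same value eq.~(\ref{Jac1}) supplies a whole matrix of further relations.

\bigskip

The symmetric reflectionless potentials can be treated equally completely. A reflectionless potential with wave numbers $\beta_1<\dots<\beta_N$ is $T_\Lambda0$ with all $\lambda_l>0$, and its eigenfunctions normalised on the whole line are $\sqrt{\lambda_l}f(\beta_l,\cdot)$ (Kay and Moses 1956). There is a symmetric one for any choice of the $\beta_l$ (Sukumar 1986), and its state $l$ has parity $(-1)^{N-l}$. Let $N\ge2$. The radial bound states are the odd ones, and for them $C_l^2=2\lambda_l$.

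By (A), the elimination of all these states replaces $\lambda_l$ by $(-1)^{N-l}\lambda_l$. By (C), the shift replaces $\lambda_l$ by $e^{-2ia\beta_l}\lambda_l$. By (B), the two potentials agree if and only if
\begin{equation}
\beta_l/\kappa\ \text{ is an integer of the same parity as }N-l\ ,\qquad l=1,\dots,N\ .\label{refl}
\end{equation}
The $\cosh^{-2}$ wells are the case $N=2n$, $\beta_l=l$, $\kappa=1$. Any finite set of positive odd integers can be interlaced with even ones. Hence every spectrum allowed by (ii) is realised by an elementary potential.

\section{Two Simple Examples}

For $V=-6\cosh^{-2}r$ we have $\kappa=\gamma_1=1$ and $F=\tanh^3r$. Eq.~(\ref{U}) gives
\begin{equation}
U=-2\frac{d^2}{dr^2}\ln\left(\cosh^3r+\sinh^3r\right)=-\frac{8}{\cosh^2\left(2r-\frac12\ln3\right)}\ ,
\end{equation}
which is a function of $e^{-4r}$, as (iii) requires. The $S$ matrix is
\begin{equation}
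S(k)=\frac{(k+i)(k+2i)}{(k-i)(k-2i)}\ ,\qquad i\mathop{\rm Res}_{k=i}S=6\ .
\end{equation}
The bound state $\sqrt3\tanh r/\cosh r$ has $C^2=12$, and $S$ has no other pole at an odd multiple of $i$. This agrees with eq.~(\ref{res}).

\bigskip

To construct a solution of a different kind we start from the exponential well $U=-4z^2$, where $z=\pi e^{-2r}$. Its Jost solutions are proportional to the Bessel functions $J_{\gamma/2}(z)$. Since $J_0$ has one zero in $0<z<\pi$ and $J_{1/2}(\pi)=0$, there is a single bound state. It has $\gamma=1$ and $\xi\propto z^{-1/2}\sin z$, so that
\begin{equation}
H=\frac{Y(z)}{Y(\pi)}\ ,\qquad Y(z)=\int_0^z\frac{\sin^2y}{y^2}\,dy\ .
\end{equation}
Eq.~(\ref{param}) gives
\begin{align}
V&=-4z^2-2\frac{d^2}{dr^2}\ln\left[Y(\pi)+Y(z)\right]\ ,\notag\\
V_s&=-4z^2-2\frac{d^2}{dr^2}\ln\left[Y(\pi)-Y(z)\right]\ .
\end{align}
Both potentials have the phase shifts of the exponential well. The first is regular and binds one state, and the second is singular and binds none. The shift $r\to r+i\pi/2$ changes the sign of $z$. Because $Y$ is odd, it exchanges the two potentials.

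\section{Discussion}

We have determined when the elimination of bound states is a shift of the coordinate. Neither solvability nor the absence of reflection is needed. The deep and singular potentials lie on opposite sides of the potential $U$ with halved normalisation constants, and the shift exchanges them precisely when it leaves $U$ fixed and the eliminated wave numbers are odd multiples of $\pi/2a$. For regular potentials this arithmetic condition is the only restriction which survives approximation in the norm of $X$. Even that disappears when $a$ is allowed to vary.

The transformations $T_\Lambda$ and their action on normalisation constants are classical. What has been added is the classification, the criterion (\ref{res}), the density of the solutions and the general identity (\ref{matrix}). The particular sum (\ref{Jac2}) may well be obtainable from classical formulae for Jacobi polynomials by other means.

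Boundedness in the half-strip was used to obtain eq.~(\ref{series}), and we make no statement about continuations which are unbounded there. That equation shows that a potential which includes a centrifugal tail cannot satisfy eq.~(\ref{shift}) with $a>0$, although a centrifugal core is allowed. Coupled channels have not been considered.

\section{Appendix}

We prove properties (A)--(D). The first is a known form of the double commutation formulae, and its proof is included for completeness. Put
\begin{equation}
M=I+G\Lambda\ ,\qquad \tilde f=M^{-1}f\ ,\qquad s=f^T\Lambda\tilde f\ .
\end{equation}
Since $M'=-ff^T\Lambda$, we have $s=-(\ln\det M)'$. The matrix $\Lambda M^{-1}$ is symmetric, and so
\begin{equation}
T_\Lambda V-V=2s'=4f'^T\Lambda\tilde f+2s^2\ .\label{diff}
\end{equation}
This decreases exponentially at infinity. The Wronskian identity for Jost solutions reads $\Gamma^2G-G\Gamma^2=ff'^T-f'f^T$. Differentiating $M\tilde f=f$ twice and using this identity we find
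\begin{align}
M\left(\tilde f''-\Gamma^2\tilde f\right)
&=Vf+\left(ff'^T-f'f^T\right)\Lambda\tilde f+f's+fs'+ff^T\Lambda\tilde f'\notag\\
&=(V+2s')f\ .
\end{align}
Hence $\tilde f_j$ solves the equation with potential $T_\Lambda V$ at wave number $\gamma_j$. From $\tilde f=f-G\Lambda\tilde f$ and $G_{jk}=O(e^{-(\gamma_j+\gamma_k)r})$ it follows that $\tilde f_j\sim e^{-\gamma_jr}$, so it is the Jost solution. Furthermore
\begin{equation}
\left(M^{-1}G\right)'=-\tilde ff^T\left(I-\Lambda M^{-1}G\right)=-\tilde ff^T(I+\Lambda G)^{-1}=-\tilde f\tilde f^T\ ,
\end{equation}
and $M^{-1}G$ vanishes at infinity. This proves eq.~(\ref{ftilde}). The composition law follows from
\begin{equation}
\det M\ \det(I+\tilde G\Lambda')=\det\left(I+G(\Lambda+\Lambda')\right)\ .
\end{equation}
These formulae hold on any half-line on which $\det M\neq0$. Transformations with different sets of wave numbers are covered by allowing some $\lambda_j$ to vanish. This proves (A).

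\bigskip

By eq.~(\ref{diff}) the integral in (B) equals $-2s$. Also $s\sim\lambda_je^{-2\gamma_jr}$ for the smallest $\gamma_j$ with $\lambda_j\ne0$. Applying this to $T_{\Lambda'-\Lambda}$ acting on $T_\Lambda V$ completes the proof of (B).

\bigskip

If eq.~(\ref{series}) holds, $w=0$ is at worst a regular singular point of the differential equation in $w=e^{-2\kappa r}$. For $\gamma>0$ the series (\ref{frob}) then converges in a half-plane. Termwise integration shows that $G_{jk}$ is $e^{-(\gamma_j+\gamma_k)r}$ times a convergent series in $w$. So $G$ and its derivatives are holomorphic and tend to zero uniformly as ${\rm Re}\,r\to\infty$, and the same is true of $T_\Lambda V$. The series also show that the quantities $f$ and $G$ belonging to $\tau_cV$ are
\begin{equation}
e^{c\Gamma}f(r+c)\ ,\qquad e^{c\Gamma}G(r+c)e^{c\Gamma}\ .\label{fshift}
\end{equation}
For real $c$ this is immediate without any series. Substitution in eq.~(\ref{T}) gives eq.~(\ref{cov}), which proves (C).

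\bigskip

For (D) take $\Lambda=tC^2$. Then $\det M=\det\left(I+t(I-F)\right)$. Since $0\le F\le I$, this is at least $\min(1,1+t)^n$ for all $r\ge0$. We may enlarge the list of wave numbers by that of any other bound state, with weight zero, without changing the determinant. Thus $M^{-1}$ is bounded, and every component of $\tilde f$ is $O(r^g)$ at the origin. Eq.~(\ref{diff}) gives $T_\Lambda V-V=O(r^{2g-1})$, so the new potential is admissible with the same $g$. It is real analytic if $V$ is, because the determinant has no zeros.

It follows that every bound state of $V$ gives a bound state of $T_\Lambda V$ at the same energy. By orthogonality $G(0)$ is diagonal. Eq.~(\ref{ftilde}) then shows that $\tilde G_{jj}(0)=1/[(1+t)C_j^2]$ for the chosen states, and that the other norms are unchanged. Finally $V=T_{-tC^2}T_{tC^2}V$, where the inverse step is a transformation of the same kind with parameter $-t/(1+t)>-1$. Hence the new potential has no additional bound states. This proves (D).

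\section{References}

\noindent
1. Sukumar C.V. 2006 {\it Phase equivalent potentials, Complex coordinates and Supersymmetric Quantum Mechanics}, arXiv:quant-ph/0611012.

\noindent
2. Baye D. 1987 {\it Phys. Rev. Lett.} {\bf 58} 2738; {\it J. Phys. A: Math. Gen.} {\bf 20} 5529.

\noindent
3. Baye D. and Sparenberg J.-M. 1994 {\it Phys. Rev. Lett.} {\bf 73} 2789.

\noindent
4. Baye D., Sparenberg J.-M., Pupasov-Maksimov A.M. and Samsonov B.F. 2014 {\it Single- and coupled-channel radial inverse scattering with supersymmetric transformations}, arXiv:1401.0439.

\noindent
5. Dunne G. and Feinberg J. 1998 {\it Phys. Rev.} {\bf D57} 1271.

\noindent
6. Fern\'andez C. D.J., Mielnik B., Rosas-Ortiz O. and Samsonov B.F. 2002a {\it Phys. Lett.} {\bf A294} 168, arXiv:quant-ph/0302204.

\noindent
7. Fern\'andez C. D.J., Mielnik B., Rosas-Ortiz O. and Samsonov B.F. 2002b {\it J. Phys. A: Math. Gen.} {\bf 35} 4279, arXiv:quant-ph/0303051.

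\noindent
8. Samsonov B.F., Glasser M.L., Negro J. and Nieto L.M. 2003 {\it Second order Darboux displacements}, arXiv:quant-ph/0307146.

\noindent
9. Abraham P.B. and Moses H.E. 1980 {\it Phys. Rev.} {\bf A22} 1333.

\noindent
10. Gesztesy F. and Teschl G. 1996 {\it Proc. Amer. Math. Soc.} {\bf 124} 1831.

\noindent
11. Odake S. and Sasaki R. 2013 {\it Non-polynomial extensions of solvable potentials \`a la Abraham--Moses}, arXiv:1307.0910.

\noindent
12. Ma S.T. 1946 {\it Phys. Rev.} {\bf 69} 668.

\noindent
13. Moroz A. and Miroshnichenko A.E. 2019 {\it On the Heisenberg condition in the presence of redundant poles of the S-matrix}, arXiv:1904.03227.

\noindent
14. Deift P. and Trubowitz E. 1979 {\it Comm. Pure Appl. Math.} {\bf 32} 121.

\noindent
15. Chadan K. and Sabatier P.C. 1989 {\it Inverse Problems in Quantum Scattering Theory}, 2nd edn (New York: Springer).

\noindent
16. Baye D., L\'evai G. and Sparenberg J.-M. 1996 {\it Nucl. Phys.} {\bf A599} 435.

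\noindent
17. Gradshteyn I.S. and Ryzhik I.M. 1965 {\it Table of Integrals, Series and Products} (New York: Academic).

\noindent
18. Kay I. and Moses H.E. 1956 {\it J. Appl. Phys.} {\bf 27} 1503.

\noindent
19. Sukumar C.V. 1986 {\it J. Phys. A: Math. Gen.} {\bf 19} 2297.

\end{document}
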